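# Succinct Oblivious RAM from Random Swaps and Two Sweeps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Onodera and Shibuya proved that an $n$-bit database with blocks of $\omega(\log n)$ bits can be accessed obliviously with $n+o(n)$ bits of server space, worst-case bandwidth $O(\log^2 n)$ and a small client. We give a short proof of both of their theorems, with a smaller space overhead. Like them, we use an ordinary, non-succinct ORAM as a black box. We import nothing else. The probabilistic analysis consists of one bijection and one geometric series.

## 1. Introduction

### 1.1 Model

We use the model of Onodera and Shibuya [OS]. A client keeps $N$ blocks of $B$ bits on a server, and $n=NB$. It serves read and write *requests* online by making *probes*, which are reads and writes of server blocks. The *trace* lists the addresses and types of the probes, request by request. As in [OS], block contents are hidden by encryption, whose cost is not counted.

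An *ORAM* is such a scheme that always answers correctly and whose trace has a distribution depending only on the number of requests. This is information-theoretic security with no error. Its *bandwidth* is the worst-case number of probes per request. *Permanent space* is what the client keeps between requests, and *temporary space* is what it needs in addition during a request. We write $[N]=\{0,\dots,N-1\}$ and $\lg=\log_2$.

### 1.2 Known results

The standard non-succinct construction is recursive Path ORAM.

**Fact** (Stefanov et al. [S+], Theorem 1 and Sections 3.6, 4.2, 4.3 and 5.7). *If $B\ge 3\lg N$, there is an ORAM for $N$ blocks with $O(N)$ blocks of server space, bandwidth $O(\log^2N)$ and $O(\log N)$ blocks of temporary space. For every $R=\omega(\log N)$, the probability that its permanent space exceeds $R$ blocks during $\mathrm{poly}(N)$ requests is $N^{-\omega(1)}$.*

Suppose $3\lg n\le B=O(n^c)$ for a constant $0<c<1$. Onodera and Shibuya keep these guarantees on bandwidth and permanent space, and reduce the server space to $n\bigl(1+O(\frac{\log n}{B}+\varepsilon)\bigr)$ bits. The table gives $\varepsilon$ in terms of a parameter $f=O(\log^2 n)$.

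| Result | Conditions | $\varepsilon$ | Temporary space |
|---|---|---|---|
| [OS, Theorem 1] | $f=\omega(\log n)$, $g=\omega(1)$, $g=o(\sqrt{f/\log n})$ | $g/\sqrt{f/\log n}$ | $O(f)$ |
| [OS, Theorem 2] | $f=\omega(\log\log n)$ | $(\log\log n)/f$ | $O(\log n+f)$ |
| This paper | $f\ge1$ | $1/f$ | $O(\log n)$ |

Their proof uses the Fact as a black box, and also analyses a new tree ORAM. That analysis needs four lemmas from the analyses of Path ORAM and Ring ORAM, a bound on leaf loads, and a union bound over subtrees. Their second theorem further needs the heavily loaded two-choice theorem of Berenbrink et al. [B+] and a coupling with "shadow" blocks. I know of no other proof of these theorems.

Goldreich's square-root ORAM [G] and Raskin and Simkin's Lookahead ORAM [RS] also have small space overhead, but their bandwidth is of order at least $\sqrt N$.

### 1.3 What is new

**Theorem 1.** *Let $3\lg n\le B=O(n^c)$ for a constant $0<c<1$, and let $1\le f(n)=O(\log^2n)$. There is an ORAM for an $n$-bit database such that:*

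1. *the server space is $n\bigl(1+O(\frac{\log n}{B}+\frac1{f(n)})\bigr)$ bits;*
2. *the worst-case bandwidth is $O(\log^2 n)$;*
3. *the temporary space is $O(\log n)$ blocks;*
4. *for every $R=\omega(\log n)$, the probability that the permanent space exceeds $R$ blocks during $\mathrm{poly}(n)$ requests is $n^{-\omega(1)}$.*

In each of the first two rows of the table, $1/f=o(\varepsilon)$ and the allowed temporary space is $\Omega(\log n)$. So Theorem 1 implies both theorems of [OS] over their full parameter ranges.

We derive it from a general reduction.

**Theorem 2.** *Let $B\ge\lg N$, and let $M$ be an integer with $1\le M\le\min(B,N/2)$. There is an $N'=\Theta\bigl(\frac{N\log N}{B}+\frac NM\bigr)$ such that any ORAM for $N'$ blocks, called the base, yields an ORAM for $N$ blocks with the following costs.*

- *The server stores exactly $N$ blocks in addition to the base.*
- *Each request makes $O(1)$ requests to the base and $O(M)$ other probes. The set-up makes $O(N)$ requests to the base.*
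- *In addition to the space used by the base, the client needs $O(1)$ blocks and a stash of records, each occupying at most two blocks. For every integer $r\ge0$, the probability that the stash exceeds $r$ records at any moment up to the end of request $t$ is at most $25(t+N)2^{-r}$.*

The reduction assumes nothing about the structure or space efficiency of the base. The saving in space comes from giving the base only a small fraction of the data.

**Idea and credit.** Keep the blocks in a uniformly random order, with no dummies. After accessing a block, secretly swap it with the block in a uniformly random slot, its *partner*. Partners do not depend on the requests, so a background scan can fetch them in advance. This is the idea of Lookahead ORAM [RS].

To obtain polylogarithmic bandwidth, we keep the fetched blocks in the base ORAM. We can afford only $O(1)$ base requests per step, but the scan meets partners in irregular bursts. A small client queue absorbs the bursts, as in the oblivious shuffles of [PPY, MMT]. To put the blocks back, we run the scan in reverse, so the same queue bound applies again. Reversing a compaction is also a known device; see, for example, [A+]. Our contribution is this combination, and the reduction and short proof that result.

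## 2. The construction

We call the memory provided by the base ORAM *private memory*. Put
$$K=\lfloor N/(2M)\rfloor\ge1 .$$
An *epoch* consists of $K$ consecutive requests.

### Data

The server holds a *table* $T$ of $N$ blocks, indexed by *slots* $x\in[N]$. Divide the slots into *segments*
$$I_j=[N]\cap[\,jM,(j+1)M),\qquad 0\le j<5K .$$
Since $N<2M(K+1)\le4KM$, the last $K$ segments are empty.

A *record* of slot $x$ is a pair $(x,v)$, where $v$ is a block. The client holds a set of records, called the *stash*, and a request counter modulo $2K$. Private memory holds:

- a permutation $\pi$ from block addresses to slots, and its inverse;
- two lists of $K$ slots, the partners for the current epoch and for the next;
- one *mark* bit per slot;
- two *shelves*, called *active* and *spare*, each an array of $5K$ cells that are empty or hold one record;
- for each slot, a pointer to its shelved record, if it has one, updated whenever that record moves.

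At the end of each epoch the two shelves exchange roles, and so do the two lists. This requires no copying.

The *value* of slot $x$ is the block in its shelved record, if there is one. Otherwise it is the block in its stashed record, if there is one. Otherwise it is $T[x]$. We maintain the invariant

$$\text{the database block with address } a \text{ is the value of slot } \pi(a). \tag{$*$}$$

### Serving a request

Suppose the $i$-th request of an epoch is for address $a$.

- **A1.** Let $p=\pi(a)$, and let $q$ be the $i$-th partner of this epoch. Read $T[p]$.
- **A2.** The answer is the value of slot $p$. For a write, replace that value by the new block. Then exchange the values of slots $p$ and $q$, overwriting each where it is stored. Set $\pi\leftarrow(p\ q)\circ\pi$ and update $\pi^{-1}$. Write $T[p]$ back, whether or not it changed.

Here $(p\ q)$ is the transposition of $p$ and $q$, or the identity if $p=q$. We will see that $q$ always has a shelved record, so it needs no table probe.

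The client then performs the next $11$ steps of the background job.

### The background job

Each epoch's job has $11K$ steps, in three phases.

**Return sweep.** For $j=5K-1$ down to $0$, step $j$ is:

- **R1.** If cell $j$ of the spare shelf holds a record, move it to the stash.
- **R2.** For each $x\in I_j$, read $T[x]$ and write it back. If the stash has a record $(x,v)$, write $v$ instead and delete the record.

**Drawing.** Each of the next $K$ steps is:

- **D.** Choose a slot independently and uniformly at random. Enter it as the next partner for the next epoch, and mark it.

**Fetch sweep.** For $j=0$ up to $5K-1$, step $j$ is:

- **F1.** Read and clear the marks of $I_j$. For each $x\in I_j$, read $T[x]$, and add $(x,T[x])$ to the stash if $x$ was marked.
- **F2.** If the stash is nonempty, remove its record with the smallest slot $x$. If $x$ has a record on the active shelf, discard the removed record and move the shelved one to cell $j$ of the spare shelf. Otherwise put the removed record in that cell.

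### Padding and set-up

Each of the seven labelled lines makes $O(1)$ accesses to private memory, followed by its table probes, if any. Indeed, each record, pointer or slot number spans $O(1)$ blocks, and so do the $M\le B$ marks of a segment. We add dummy reads so that every line makes the same constant number of private accesses.

The database is initially zero; other contents can be loaded by $N$ writes. To set up, zero the table, clear the shelves, pointers and marks, and generate a uniform $\pi$ in private memory by the Fisher–Yates shuffle. Then run one drawing phase and one fetch sweep, and exchange roles as at the end of an epoch. With padding, this takes $O(N)$ private accesses on a fixed schedule.

## 3. Proof of Theorem 2

### 3.1 Correctness

**Lemma 1.** *Every sweep ends with an empty stash, and every partner has a shelved record throughout its epoch. The stash is never larger during a return sweep than its maximum during the fetch sweep that filled the same shelf.*

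*Proof.* Lines A1 and A2 change values, but never create, delete or move records. So we need only follow the background job, which we do by induction on the sweeps. The set-up's fetch sweep starts with an empty stash and empty shelves, and the first return sweep has nothing to return.

Consider a fetch sweep that starts with an empty stash and an empty spare shelf. A marked slot $x$ enters the stash at step $i(x)=\lfloor x/M\rfloor<4K$. At most $K$ slots are marked, and each of the last $K$ steps removes a record if any remains. Hence $x$ leaves the stash at some step $j(x)\ge i(x)$, when a record of $x$ is put in cell $j(x)$. The sweep therefore ends with an empty stash, no marks, and all the new partners on the spare shelf.

In the next epoch this shelf is active. It gains no records, and it loses records only to the other shelf. So the partners stay shelved throughout their epoch.

In the epoch after that, the shelf is returned. The record of $x$, if it is still there, enters the stash at step $j(x)$. The steps now descend and $j(x)\ge i(x)$, so it leaves at step $i(x)$. Thus the return sweep empties both the shelf and the stash, as the next fetch sweep requires.

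In both sweeps, the stash during step $j$ is largest between the two lines. At that moment of the fetch sweep, it holds one record for each fetched $x$ with $i(x)\le j\le j(x)$. At that moment of the return sweep, it holds records for a subset of these slots. ∎

We now check $(*)$, which holds initially because all values are zero. No slot ever has two stashed records, since it enters the stash at most once per sweep. No slot has two shelved records, by the rule in F2. So values are well defined. No background line changes a value:

- R1 moves a slot's value from the shelf to the stash, and R2 moves it from the stash to the table.
- D touches no values.
- F1 copies $T[x]$ to the stash. If $x$ is shelved, the copy is ignored. Otherwise it equals the value of $x$.
- F2 shelves whichever record carries the value of $x$.

Finally, A2 can reach the value of $p$ because $T[p]$ has been read, and the value of $q$ by Lemma 1. It performs the request and then applies the same transposition to the values and to $\pi$. So $(*)$ is preserved, and every answer is correct.

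### 3.2 Security

Fix a sequence of requests with addresses $a_1,\dots,a_t$. Let $p_s,q_s$ be the slots in line A1 of request $s$, and let $\pi_s$ be the permutation after that request.

**Lemma 2.** *The slots $p_1,\dots,p_t$ are independent and uniform in $[N]$.*

*Proof.* We have $p_s=\pi_{s-1}(a_s)$ and $\pi_s=(p_s\ q_s)\circ\pi_{s-1}$. These equations define a map
$$(\pi_0,q_1,\dots,q_t)\longmapsto(\pi_t,p_1,\dots,p_t)$$
from the finite set $\mathrm{Sym}([N])\times[N]^t$ to itself. It is a bijection, since for $s=t,\dots,1$ we can recover
$$q_s=\pi_s(a_s),\qquad \pi_{s-1}=(p_s\ q_s)\circ\pi_s .$$
Its input is uniformly distributed, so its output is too. ∎

The background job and the set-up probe the table at fixed addresses. So the table's trace is a fixed function of $p_1,\dots,p_t$, and its distribution depends only on $t$.

Now condition on all random choices made outside the base. This fixes the table's trace. It also fixes the sequence of private accesses, whose length depends only on $t$. By the security of the base, the conditional distribution of the base's trace depends only on $t$. In particular, the two traces are independent.

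The padding ensures that they are interleaved on a fixed schedule. Hence the distribution of the whole trace depends only on $t$.

### 3.3 The stash

**Lemma 3.** *Fix a step $j$ of a fetch sweep and an integer $r\ge0$. The probability that the stash has more than $r$ records after line F1 of this step is at most $5\cdot2^{-r}$.*

*Proof.* Suppose it has more than $r$ records. Let $i\le j$ be the last step that began with an empty stash, and put $\ell=j-i+1$. Each of the steps $i,\dots,j-1$ removed one record. So at least $(r+1)+(\ell-1)=r+\ell$ of the $K$ partners being fetched lie in $I_{j-\ell+1}\cup\dots\cup I_j$.

For fixed $\ell$, let $Y_\ell$ count the partners in this union, with multiplicity. Each lies there independently with probability at most $\ell M/N$. Since $KM/N\le1/2$,
$$\mathbb E\bigl[2^{Y_\ell}\bigr]\le(1+\ell M/N)^K\le e^{\ell/2}.$$
By Markov's inequality and $\sqrt e/2<5/6$, the probability in question is at most
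$$\sum_{\ell=1}^{j+1}\Pr[Y_\ell\ge r+\ell]\le2^{-r}\sum_{\ell\ge1}\Bigl(\frac{\sqrt e}{2}\Bigr)^{\ell}\le5\cdot2^{-r}.\qquad∎$$

The set-up and the first $t$ requests involve at most $t/K+2$ fetch sweeps, and hence at most $5(t+2K)\le5(t+N)$ fetch steps. A union bound gives probability at most $25(t+N)2^{-r}$. By Lemma 1, this covers the return sweeps as well.

### 3.4 Costs

The shelves occupy $O(KB)$ bits, and the rest of private memory occupies $O(N\log N)$ bits. So $N'=\Theta\bigl(\frac{N\log N}{B}+\frac NM\bigr)$ blocks suffice. Outside the base, the server stores only $T$.

A request runs A1, A2 and $11$ background steps. This takes $O(1)$ private accesses and at most $22M+2$ table probes. Segments are processed one block at a time, so the client needs only $O(1)$ blocks beyond the stash and the base. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

Take $M=\min(B,\lceil f(n)\rceil)$. Since $N=\Omega(n^{1-c})$, we have $\log N=\Theta(\log n)$, and $M\le N/2$ for large $n$. Since $1/M\le1/B+1/f(n)$, the number $N'$ in Theorem 2 satisfies
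$$N'B=O\Bigl(n\Bigl(\frac{\log n}{B}+\frac1{f(n)}\Bigr)\Bigr).$$

If $N'>N$, item 1 allows a constant-factor overhead, and the Fact applied to the whole database gives all four items. So assume $N'\le N$. Then $B\ge3\lg N'$. Also $N'=\Omega(N/M)$, so $\log N'=\Theta(\log n)$. Apply Theorem 2 with Path ORAM as the base.

1. The server space is $n+O(N'B)$ bits, as claimed.

2. The bandwidth is $O(M+\log^2N')=O(\log^2n)$.

3. The base needs $O(\log n)$ temporary blocks, and the reduction adds $O(1)$. This includes the changes in the stash within a request. A return step adds at most one record, a fetch step removes at most one, and return steps come first. So during a request the stash exceeds the larger of its initial and final sizes by at most $11$ records.

4. Let $R=\omega(\log n)$ and $t=\mathrm{poly}(n)$. Conditioned on the random choices made outside it, the base receives a fixed sequence of $O(N+t)=\mathrm{poly}(N')$ requests. Its permanent space therefore exceeds $R/2$ blocks with probability $n^{-\omega(1)}$. The stash exceeds $\lfloor R/5\rfloor$ records with probability at most $25(t+N)2^{-\lfloor R/5\rfloor}=n^{-\omega(1)}$. Outside these two events, the permanent space is at most $R/2+2R/5+O(1)\le R$ blocks for large $n$. ∎
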